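\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\dimfs}{\mathrm{dim}_{FS}}
\newcommand{\Dimfs}{\mathrm{Dim}_{FS}}
\newcommand{\wto}{\Rightarrow}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Weyl Criterion for Finite-State Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-state dimension measures how far finite automata can compress an
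infinite sequence. The sequences of dimension 1 are the normal ones,
and Weyl's criterion recognizes them by their exponential sums. Lutz,
Nandakumar and Pulari extended this criterion to all dimensions: the
finite-state dimension and strong dimension of a sequence are the
infimum and the supremum of the dimensions of the measures whose
Fourier coefficients are subsequence limits of its Weyl averages.

We give a short, self-contained proof of their theorem. It uses
compactness, uniqueness of Fourier coefficients, and two elementary
entropy inequalities, one for stationary sequences and one for a carry.
It treats all sequences and all bases together, and it shows that the
supremum is attained. The same argument gives their inequalities for
the finite-state dimensions of a sum of real numbers.
\end{abstract}

\section{Introduction}

The finite-state dimension $\dimfs(x)$ \cite{DLLM} and the finite-state
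strong dimension $\Dimfs(x)$ \cite{AHLM} of a sequence $x$ are its
lower and upper compression ratios under lossless finite-state
compression \cite{ZL}. By the work of Schnorr and Stimm \cite{SS} (see
also \cite{BHV}), dimension 1 is the same as Borel normality. Weyl's
criterion \cite{Weyl} therefore says that the base-$b$ expansion of a
real number $r$ has dimension 1 exactly when the \emph{Weyl averages}
\[
\frac1n\sum_{j=0}^{n-1}e^{2\pi i k b^j r}
\]
tend to $0$ for all integers $k\neq0$. For other numbers these averages
may diverge. Lutz, Nandakumar and Pulari \cite{LNP} discovered that
their subsequence limits still determine both dimensions.

\begin{theorem*}[\cite{LNP}; informal statement of Theorem \ref{thm:main}]
Whenever all the Weyl averages of $r$ converge along a common
subsequence, the limits are the Fourier coefficients of a probability
measure on the circle. Among the measures that arise in this way, the
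infimum of the lower average entropy is $\dimfs(r)$, and the supremum
of the upper average entropy is $\Dimfs(r)$.
\end{theorem*}

The proof in \cite{LNP} has two long parts. The first compares the
dimensions with the entropies of limit measures on Cantor space. It
proves an approximate subadditivity for the entropies of finite
prefixes, and carries the error terms through four inequalities and a
diagonal construction. The second part passes from Cantor space to the
circle. It treats dyadic rationals separately, excludes atoms at
non-zero dyadic points by counting visits, applies the Portmanteau
theorem, and introduces modified entropies and dimensions that ignore
the blocks $0^l$ and $1^l$.

We replace each part by one inequality.
\begin{enumerate}
\item We let the length of the prefix go to infinity \emph{before}
  comparing block lengths. The limit measures are stationary, so
  subadditivity holds for them with no error term (Lemma
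  \ref{lem:blocks}).
\item We push each limit measure forward to the circle, and do not try
  to recover block frequencies from Fourier coefficients. Evaluating a
  sequence and expanding it again changes its first $l$ digits by at
  most a carry. This changes their entropy by at most one bit, whatever
  atoms the measure has (Lemma \ref{lem:carry}).
\end{enumerate}

The theorem is due to \cite{LNP} and the tools are classical; our
contribution is the short route from one to the other. Invariance of
limit measures is the Krylov--Bogolyubov argument, and existence of the
entropy rate is Fekete's argument \cite{Walters}. Both appear in an
appendix of \cite{LNP}, for sequences whose block frequencies converge.
Exchanging an infimum with a maximum by nested compact sets, as in
Dini's theorem, is a standard device in entropy theory
\cite{Downarowicz}.

Two later papers are close to ours. Bergelson and Downarowicz \cite{BD}
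\emph{define} the lower and upper entropies of a point as the infimum
and supremum of the Kolmogorov--Sinai entropies of its limit measures.
They record that factor maps carry limit measures onto limit measures,
which is the idea of Lemma \ref{lem:fourier}. To compare the shift with
the circle they invoke the theorem that finite-to-one factors preserve
entropy; here Lemma \ref{lem:carry} makes that comparison directly.
Becher, Carton and Figueira \cite{BCF} bound the entropy of a carry in
the same way when they estimate the block entropy of a sum.

\subsection{Applications of the argument}

The principal application in \cite{LNP} bounds the dimensions of a sum
of two independent reals. It is proved there by factoring Weyl averages
and using Hochman's estimates for convolutions \cite{Hochman}. We
obtain it by applying our argument to a pair of sequences (Theorem
\ref{thm:sum}). The upper bounds do not need independence, as is known
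from \cite{BCF}. Limit measures of pairs are also the method used for
sums in \cite{BD}.

\subsection{Organization of the article}

Section \ref{sec:prelim} gives the definitions and the textbook facts
that we use. Sections \ref{sec:weak} and \ref{sec:criterion} contain
the whole proof of the criterion. Section \ref{sec:arith} treats
arithmetic.

\section{Preliminaries}\label{sec:prelim}

Fix a base $b\ge2$ and put $\Sigma=\{0,\dots,b-1\}$. Logarithms are to
base $b$, and all measures are Borel probability measures. For
$x\in\Sigma^\infty$ write $x_i^j=x_i\cdots x_j$. Let $T$ be the left
shift, and let $C_w$ be the set of sequences that begin with the string
$w$. The evaluation map
\[
v:\Sigma^\infty\to\T=\R/\Z,\qquad v(x)=\sum_{i\ge0}x_ib^{-i-1}\bmod 1,
\]
is continuous, and $v(T^jx)=b^jv(x)$ for every $x$ and $j$. We write
$v_*\rho$ for the image of a measure $\rho$ under $v$.

As in \cite{LNP}, we define the dimensions by sliding block entropies.
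For the equivalence with the definitions by automata, see
\cite{BHV,KS}.

\begin{definition}\label{def:dim}
For $w\in\Sigma^l$ and $n\ge l$, let $P(x_0^{n-1},w)$ be the fraction
of the $n-l+1$ windows of length $l$ in $x_0^{n-1}$ that equal $w$. Put
$H_l(x_0^{n-1})=-\frac1l\sum_{w\in\Sigma^l}P(x_0^{n-1},w)\log
P(x_0^{n-1},w)$, and
\[
\dimfs(x)=\inf_l\liminf_{n\to\infty}H_l(x_0^{n-1}),\qquad
\Dimfs(x)=\inf_l\limsup_{n\to\infty}H_l(x_0^{n-1}).
\]
\end{definition}

\begin{definition}
For a measure $\rho$ on $\Sigma^\infty$, let
$\bH_l(\rho)=-\sum_{w\in\Sigma^l}\rho(C_w)\log\rho(C_w)$. The
\emph{lower} and \emph{upper average entropies} of $\rho$ are
\[
H^-(\rho)=\liminf_{l\to\infty}\frac{\bH_l(\rho)}{l},\qquad
H^+(\rho)=\limsup_{l\to\infty}\frac{\bH_l(\rho)}{l}.
\]
The \emph{lift} of a measure $\mu$ on $\T$ is the measure $\hat\mu$ on
$\Sigma^\infty$ with $\hat\mu(C_w)=\mu\big([ab^{-l},(a+1)b^{-l})\big)$,
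where $w\in\Sigma^l$ and $a$ is the integer with digits $w$.
\end{definition}

Write $H(U)$ for the Shannon entropy of a random variable $U$ with
finitely many values. If $Z$ has law $\mu$, then $\lfloor b^lZ\rfloor$
is a well-defined random element of $\Z/b^l\Z$, and
\begin{equation}\label{eq:lift}
\bH_l(\hat\mu)=H(\lfloor b^lZ\rfloor).
\end{equation}
Thus $H^-(\hat\mu)$ and $H^+(\hat\mu)$ are the lower and upper R\'enyi
dimensions of $\mu$.

We use three textbook facts.
\begin{itemize}
\item The measures on a compact metric space form a compact metrizable
  space under weak convergence, denoted $\wto$. Cylinders have
  continuous indicators, so $\rho\mapsto\rho(C_w)$ and
  $\rho\mapsto\bH_l(\rho)$ are continuous.
\item A measure $\mu$ on $\T$ is determined by its Fourier coefficients
  $\int e^{2\pi iky}\,d\mu(y)$, $k\in\Z$.
\item $H(U)$ is at most the logarithm of the number of values of $U$,
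  and applying a function to $U$ cannot increase it. Also
  $H(U,U')\le H(U)+H(U')$, with equality if $U$ and $U'$ are
  independent.
\end{itemize}
If $U$ and $U'$ take values in a finite abelian group, each is a
function of the other and of $U-U'$. Hence
\begin{equation}\label{eq:diff}
|H(U)-H(U')|\le H(U-U').
\end{equation}

\section{Weyl averages and weak convergence}\label{sec:weak}

For $x\in\Sigma^\infty$, put
\[
\nu_n=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx},\qquad
S_n(k)=\frac1n\sum_{j=0}^{n-1}e^{2\pi ikv(T^jx)}=\int e^{2\pi ikv}\,d\nu_n .
\]
Let $\V_x$ be the set of subsequence limits of $\langle\nu_n\rangle$.
It is non-empty and compact. Let $\W_x$ be the set of measures $\mu$ on
$\T$ for which there are $n_1<n_2<\cdots$ with
$S_{n_m}(k)\to\int e^{2\pi iky}\,d\mu(y)$ for all $k\in\Z$.

\begin{lemma}\label{lem:fourier}
If $S_{n_m}(k)\to c_k$ for all $k\in\Z$, then the $c_k$ are the Fourier
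coefficients of a unique measure on $\T$. Moreover,
$\W_x=\{v_*\rho\mid\rho\in\V_x\}$.
\end{lemma}

\begin{proof}
Since $v$ is continuous, $\nu_{n_m}\wto\rho$ implies that $S_{n_m}(k)$
tends to the $k$th Fourier coefficient of $v_*\rho$. So
$v_*\rho\in\W_x$ for every $\rho\in\V_x$. Conversely, if
$S_{n_m}(k)\to c_k$ for all $k$, pass to a further subsequence along
which $\nu_{n_m}$ converges to some $\rho\in\V_x$. Then $v_*\rho$ has
Fourier coefficients $c_k$, and it is the only such measure.
\end{proof}

\section{The criterion for finite-state dimension}\label{sec:criterion}

\subsection{Limit measures on Cantor space}

We first express the dimensions in terms of $\V_x$.

\begin{theorem}\label{thm:cantor}
For every $x\in\Sigma^\infty$ and $\rho\in\V_x$, the limit
$h(\rho)=\lim_l\bH_l(\rho)/l$ exists, and
\[
\dimfs(x)=\inf_{\rho\in\V_x}h(\rho),\qquad
\Dimfs(x)=\max_{\rho\in\V_x}h(\rho).
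\]
\end{theorem}

The proof rests on the first of our two inequalities.

\begin{lemma}\label{lem:blocks}
If $\rho\in\V_x$, then $\bH_L(\rho)\le\lceil L/l\rceil\,\bH_l(\rho)$
for all $L,l\ge1$.
\end{lemma}

\begin{proof}
For every string $w$ we have $|\nu_n(T^{-1}C_w)-\nu_n(C_w)|\le1/n$, so
$\rho$ is shift invariant. In a random sequence with law $\rho$, every
block of length $l$ therefore has entropy $\bH_l(\rho)$. The first $L$
digits are determined by $\lceil L/l\rceil$ such blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
Lemma \ref{lem:blocks} gives $\limsup_L\bH_L(\rho)/L\le\bH_l(\rho)/l$
for every $l$. So $h(\rho)$ exists and equals $\inf_l\bH_l(\rho)/l$.

By definition, $H_l(x_0^{n+l-2})=\bH_l(\nu_n)/l$. By continuity and
compactness, the subsequence limits of this quantity as $n\to\infty$
are exactly the numbers $\bH_l(\rho)/l$ with $\rho\in\V_x$. Definition
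\ref{def:dim} thus reads
\begin{equation}\label{eq:minmax}
\dimfs(x)=\inf_l\min_{\rho\in\V_x}\frac{\bH_l(\rho)}{l},\qquad
\Dimfs(x)=\inf_l\max_{\rho\in\V_x}\frac{\bH_l(\rho)}{l}.
\end{equation}
Exchanging the two infima gives the formula for $\dimfs(x)$. The second
identity gives $h(\rho)\le\Dimfs(x)$ for all $\rho\in\V_x$. It also
shows that the compact sets
\[
K_l=\{\rho\in\V_x\mid \bH_l(\rho)/l\ge\Dimfs(x)\}
\]
are non-empty. By Lemma \ref{lem:blocks},
$K_1\supseteq K_2\supseteq K_4\supseteq K_8\supseteq\cdots$. These sets
therefore have a common point $\rho$, and
$h(\rho)=\lim_j\bH_{2^j}(\rho)/2^j\ge\Dimfs(x)$.
\end{proof}

\subsection{Limit measures on the circle}

We can now prove the criterion of \cite{LNP}.

\begin{theorem}[Weyl's criterion for finite-state dimension]\label{thm:main}
Let $x\in\Sigma^\infty$. If $n_1<n_2<\cdots$ and
$\frac1{n_m}\sum_{j=0}^{n_m-1}e^{2\pi ikv(T^jx)}\to c_k$ for every
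$k\in\Z$, then there is a unique measure on $\T$ with Fourier
coefficients $c_k$. The set $\W_x$ of all these measures satisfies
\[
\dimfs(x)=\inf_{\mu\in\W_x}H^-(\hat\mu),\qquad
\Dimfs(x)=\sup_{\mu\in\W_x}H^+(\hat\mu).
\]
In addition, $H^-(\hat\mu)=H^+(\hat\mu)$ for every $\mu\in\W_x$, and
the supremum is attained.
\end{theorem}

All that remains is the second inequality.

\begin{lemma}\label{lem:carry}
Let $\rho$ be any measure on $\Sigma^\infty$, and let $\mu=v_*\rho$.
Then $|\bH_l(\hat\mu)-\bH_l(\rho)|\le\log2$ for all $l$.
\end{lemma}

\begin{proof}
Let $X$ have law $\rho$, and let $A\in\Z/b^l\Z$ be the integer with
digits $X_0^{l-1}$. Then $H(A)=\bH_l(\rho)$. The later digits
contribute a number in $[0,1]$ to $b^lv(X)$, so
$\lfloor b^lv(X)\rfloor-A$ is $0$ or $1$ in $\Z/b^l\Z$. Apply
\eqref{eq:diff} and \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:fourier} gives the first assertion, and shows that
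$\W_x$ consists of the measures $\mu=v_*\rho$ with $\rho\in\V_x$. For
each of them, Lemma \ref{lem:carry} gives
$H^-(\hat\mu)=H^+(\hat\mu)=h(\rho)$. Now apply Theorem
\ref{thm:cantor}.
\end{proof}

When the Weyl averages converge, $\W_x$ has a single element. This
gives the convergent case of the criterion.

\begin{corollary}[\cite{LNP}]
If $S_n(k)\to c_k$ for every $k\in\Z$, and $\mu$ is the measure on $\T$
with Fourier coefficients $c_k$, then
$\dimfs(x)=\Dimfs(x)=H^-(\hat\mu)=H^+(\hat\mu)$.
\end{corollary}

Since $v(T^jx)=b^jv(x)$, the set $\W_x$ and both dimensions depend only
on $r=v(x)$. We may therefore write $\W_r$, $\dimfs(r)$ and $\Dimfs(r)$
for $r\in\T$, or for a real number $r$ taken modulo 1.

\section{Finite-state dimension under real arithmetic}\label{sec:arith}

For $x,y\in\Sigma^\infty$, let
$\lambda_n=\frac1n\sum_{j=0}^{n-1}\delta_{(T^jx,T^jy)}$. If
$u,w\in\Sigma^l$, then $\lambda_n(C_u\times C_w)$ is the frequency with
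which $u$ occurs in $x$ and $w$ occurs in $y$ at the same position. In
this notation, the independence condition of \cite{LNP} is as follows.

\begin{definition}
The sequences $x$ and $y$ are \emph{independent} if, for infinitely
many $l$ and all $u,w\in\Sigma^l$,
\[
\lambda_n(C_u\times C_w)-\lambda_n(C_u\times\Sigma^\infty)\,
\lambda_n(\Sigma^\infty\times C_w)\to0\qquad(n\to\infty).
\]
\end{definition}

\begin{theorem}[\cite{LNP}; see also \cite{BCF}]\label{thm:sum}
Let $x,y\in\Sigma^\infty$, $r=v(x)$, $s=v(y)$ and $p,q\in\Z$. Then
\begin{align*}
\dimfs(pr+qs)&\le\dimfs(pr)+\Dimfs(qs),\\
\Dimfs(pr+qs)&\le\Dimfs(pr)+\Dimfs(qs).
\end{align*}
If $x$ and $y$ are independent, then also
\begin{align*}
\dimfs(pr+qs)&\ge\max\{\dimfs(pr),\dimfs(qs)\},\\
\Dimfs(pr+qs)&\ge\max\{\Dimfs(pr),\Dimfs(qs)\}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\mathcal J$ be the set of subsequence limits of
$\langle\lambda_n\rangle$. For $\lambda\in\mathcal J$, let $(X,Y)$ have
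law $\lambda$, and put $Z=pv(X)+qv(Y)$. We have
$b^j(pr+qs)=pv(T^jx)+qv(T^jy)$. So the proof of Lemma
\ref{lem:fourier}, with $\lambda_n$ in place of $\nu_n$, shows that
$\W_{pr+qs}$ is the set of laws of $Z$ as $\lambda$ ranges over
$\mathcal J$. By Theorem \ref{thm:main} and \eqref{eq:lift}, the limit
$D_\lambda(p,q)=\lim_lH(\lfloor b^lZ\rfloor)/l$ exists, and for all
integers $p$ and $q$,
\begin{equation}\label{eq:pair}
\dimfs(pr+qs)=\inf_{\lambda\in\mathcal J}D_\lambda(p,q),\qquad
\Dimfs(pr+qs)=\sup_{\lambda\in\mathcal J}D_\lambda(p,q).
\end{equation}

Let $A_l,B_l\in\Z/b^l\Z$ be the integers with digits $X_0^{l-1}$ and
$Y_0^{l-1}$. The carry $\lfloor b^lZ\rfloor-(pA_l+qB_l)$ has the form
$\lfloor p\alpha+q\beta\rfloor$ with $\alpha,\beta\in[0,1]$, so it
takes at most $|p|+|q|+1$ values. By \eqref{eq:diff},
\begin{equation}\label{eq:rate}
D_\lambda(p,q)=\lim_{l\to\infty}\frac{H(pA_l+qB_l)}{l}.
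\end{equation}
Subadditivity of entropy now gives
$D_\lambda(p,q)\le D_\lambda(p,0)+D_\lambda(0,q)$. With
\eqref{eq:pair}, this proves the upper bounds.

If $x$ and $y$ are independent, then for infinitely many $l$ the
variables $A_l$ and $B_l$ are independent under every
$\lambda\in\mathcal J$. For these $l$,
\[
H(pA_l)+H(qB_l)=H(pA_l+qB_l,\;qB_l)\le H(pA_l+qB_l)+H(qB_l).
\]
Hence $D_\lambda(p,q)\ge D_\lambda(p,0)$, and by symmetry
$D_\lambda(p,q)\ge D_\lambda(0,q)$. With \eqref{eq:pair}, this proves
the lower bounds.
\end{proof}

We finish with the preservation result of \cite{LNP}, without an
independence hypothesis. In this form it also follows from \cite{BCF}
and the theorem of Doty, Lutz and Nandakumar \cite{DLN} on rational
multiples.

\begin{corollary}
If $r,s\in\R$, $t\in\Q$ and $\Dimfs(s)=0$, then
$\dimfs(r+ts)=\dimfs(r)$ and $\Dimfs(r+ts)=\Dimfs(r)$.
\end{corollary}

\begin{proof}
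Multiplication by an integer $p\ne0$ is at most $|p|$-to-one on
$\Z/b^l\Z$, so $0\le H(A_l)-H(pA_l)\le\log|p|$. By \eqref{eq:pair} and
\eqref{eq:rate}, multiplying any number by $p$ preserves both of its
dimensions. Writing $t=q/p$, it therefore suffices to compare $pr+qs$
with $pr$. These numbers differ by $\pm qs$, which has strong dimension
$0$. Apply the upper bounds of Theorem \ref{thm:sum} in both
directions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLM} K.~B. Athreya, J.~M. Hitchcock, J.~H. Lutz and
E.~Mayordomo. Effective strong dimension in algorithmic information and
computational complexity. \emph{SIAM J. Comput.} 37 (2007), 671--705.

\bibitem{BCF} V.~Becher, O.~Carton and S.~Figueira. Rauzy complexity
and block entropy (earlier title: Rauzy dimension and finite-state
dimension). arXiv:2406.18383.

\bibitem{BD} V.~Bergelson and T.~Downarowicz. On preservation of
normality and determinism under arithmetic operations.
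arXiv:2506.12929.

\bibitem{BHV} C.~Bourke, J.~M. Hitchcock and N.~V. Vinodchandran.
Entropy rates and finite-state dimension. \emph{Theoret. Comput. Sci.}
349 (2005), 392--406.

\bibitem{DLLM} J.~J. Dai, J.~I. Lathrop, J.~H. Lutz and E.~Mayordomo.
Finite-state dimension. \emph{Theoret. Comput. Sci.} 310 (2004), 1--33.

\bibitem{DLN} D.~Doty, J.~H. Lutz and S.~Nandakumar. Finite-state
dimension and real arithmetic. \emph{Inform. and Comput.} 205 (2007),
1640--1651.

\bibitem{Downarowicz} T.~Downarowicz. \emph{Entropy in Dynamical
Systems}. Cambridge University Press, 2011.

\bibitem{Hochman} M.~Hochman. On self-similar sets with overlaps and
inverse theorems for entropy. \emph{Ann. of Math.} 180 (2014),
773--822.

\bibitem{KS} A.~Kozachinskiy and A.~Shen. Two characterizations of
finite-state dimension. In \emph{Fundamentals of Computation Theory
(FCT 2019)}, 80--94.

\bibitem{LNP} J.~H. Lutz, S.~Nandakumar and S.~Pulari. A Weyl criterion
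for finite-state dimension and applications. In \emph{Mathematical
Foundations of Computer Science (MFCS 2023)}. Full version:
arXiv:2111.04030.

\bibitem{SS} C.~P. Schnorr and H.~Stimm. Endliche Automaten und
Zufallsfolgen. \emph{Acta Informatica} 1 (1972), 345--359.

\bibitem{Walters} P.~Walters. \emph{An Introduction to Ergodic Theory}.
Springer, 1982.

\bibitem{Weyl} H.~Weyl. \"Uber die Gleichverteilung von Zahlen mod.\
Eins. \emph{Math. Ann.} 77 (1916), 313--352.

\bibitem{ZL} J.~Ziv and A.~Lempel. Compression of individual sequences
via variable-rate coding. \emph{IEEE Trans. Inform. Theory} 24 (1978),
530--536.

\end{thebibliography}

\end{document}
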